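# A short proof of the chain rule for free divisors, and of the other theorems of Buchweitz and Conca

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a free divisor and let $fg$ be squarefree. Whether $fg$ is free is decided by one ideal, generated by $g$ and its derivatives along the logarithmic vector fields of $f$. Computing this ideal gives a short proof of the chain rule in Buchweitz and Conca's *New free divisors from old*, without Saito's criterion, adapted bases or determinants. The same method gives short proofs of their theorems on tangent bundles, binomials and smooth forms. The first two of these come out in stronger form.

## 1. Introduction

Let $K$ be a field of characteristic zero and $R=K[x_1,\dots,x_n]$. For $0\ne f\in R$, put $J(f)=(f,\partial_1f,\dots,\partial_nf)$. As in [BC], $f$ is a *free divisor* if $J(f)$ is perfect of codimension two or is the unit ideal. Since $J(f)$ has height at least two exactly when $f$ is squarefree,

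$$f\text{ is free}\iff f\text{ is squarefree and }\operatorname{pd}R/J(f)\le 2 ,$$

where $\operatorname{pd}$ denotes projective dimension.

The paper [BC] does not designate a main theorem. I take it to be the chain rule, their general construction of new free divisors from old. Their other five theorems are treated in Section 4.

**Theorem A** (chain rule, [BC, Theorem 4.1]). *Let $f=f_1\cdots f_k\in R$ be a free divisor admitting vector fields $E_1,\dots,E_k$ with $E_j(f_i)=\delta_{ij}f_i$. Let $H=y_1\cdots y_kH_1$ be a free divisor in $Q=K[y_1,\dots,y_k]$. If $f$ and $H_1(f_1,\dots,f_k)$ have no common factor, then $H(f_1,\dots,f_k)$ is a free divisor.*

### Previous work

The chain rule is due to Mond and Schulze [MS, Theorem 4.1]. Buchweitz and Conca gave an algebraic version of their proof and removed a hypothesis. Faber showed that coprimality is necessary [BC, Remark 4.3].

That proof is the simplest I know of. It has five steps:

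1. Split the $E_j$ off the module of logarithmic fields of $f$, and complete them to a basis by fields that kill every $f_i$. Over $R$, this uses that the projective complement is free.
2. Factor a Saito matrix of $H$.
3. Lift its columns to $R$ and check that the resulting fields are logarithmic.
4. Compute the determinant of a block matrix product, in order to apply Saito's criterion [Sa].
5. Prove squarefreeness with the Jacobian criterion.

Buchweitz and Pike [BP] later proved a general pull-back theorem for germs, using tangent cohomology. Its hypotheses include the freeness and the lifting established in steps 1 and 3. They also generalized the tangent bundle construction [BP, §5]. Some binomial free divisors were found independently in [ST]. Recent variants of the examples in [BC] are obtained in [MN] from a reformulation of Saito's criterion.

### What is new

- **The proof of Theorem A.** Steps 1–4 are replaced by one equality of ideals and the identity $R[1/f]\cap R[1/g]=R$ for coprime $f,g$. Beyond basic facts about projective resolutions, the only input is the Jacobian criterion, which step 5 already needs.
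- **Tangent bundles** (Theorem B). No block matrix is needed, and weighted homogeneity is weakened to $f\in(\partial_1f,\dots,\partial_nf)$. Freeness in this generality also follows from [BP, §5].
- **Binomials** (Theorem C). One computation gives both directions of the classification, without the homogeneity that [BC] assumes for necessity.
- **Smooth forms** (Theorem D). One argument gives both depth bounds, and the characteristic polynomial calculation of [BC] is not needed.

The ideal used here is not new. Applying logarithmic fields to a further equation underlies Terao's addition theorem [Te] and the work of Bruce and Roberts [BR], and it is used for adjoint divisors in [MS]. The case of the lemma below with $f=x_1\cdots x_n$ and $g$ homogeneous is essentially [BC, Lemma 7.3]. Pulling back a resolution of length two also occurs in [BP, §2]. No result of these papers is assumed.

## 2. The relative Jacobian ideal

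Let $D(f)=\{\delta\in\operatorname{Der}_K R:\delta f\in(f)\}$. If $f$ and $g$ are nonzero and coprime, the product rule gives $D(fg)=D(f)\cap D(g)$. Define

$$J_f(g)=(g)+\{\delta g:\delta\in D(f)\}.$$

**Lemma.** *Let $f$ be free and let $g\neq0$ be coprime to $f$. Then*

$$\max\{2,\operatorname{pd}R/J(fg)\}=\max\{2,\operatorname{pd}R/J_f(g)\}.$$

*In particular, $fg$ is free if and only if $g$ is squarefree and $\operatorname{pd}R/J_f(g)\le2$.*

*Proof.* For any coprime pair $(f,g)$, the map $(\delta,c)\mapsto\delta g-cg$ gives an exact sequence

$$0\to D(fg)\to D(f)\oplus R\to R\to R/J_f(g)\to0 .$$

The pair $(1,h)$ shows that $D(h)$ is a second syzygy of $R/J(h)$ for every $h\ne0$. In particular, $D(f)$ is projective when $f$ is free. Hence $D(fg)$ is a second syzygy of both $R/J_f(g)$ and $R/J(fg)$. ∎

A product $L$ of distinct variables is free. Indeed, $D(L)$ has a basis consisting of the $x_i\partial_i$ with $x_i\mid L$ and the $\partial_i$ with $x_i\nmid L$.

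## 3. Proof of the chain rule

Let $\varphi:Q\to R$ send $y_i$ to $f_i$, and put $g=\varphi(H_1)$. We must show that $fg$ is free. Set

$$I=J_{y_1\cdots y_k}(H_1)=(H_1,\;y_1\partial_1H_1,\dots,y_k\partial_kH_1)\subseteq Q .$$

**We have $J_f(g)=IR$.** The $f_i$ are pairwise coprime, so each $\delta\in D(f)$ satisfies $\delta f_i=c_if_i$ with $c_i\in R$. Therefore

$$\delta g=\sum_i c_i\,\varphi(y_i\partial_iH_1)\in IR.$$

Conversely, $E_j$ lies in $D(f)$ and $E_jg=\varphi(y_j\partial_jH_1)$.

**The polynomial $g$ is squarefree.** The fields $E_j/f_j$ give a right inverse over $R[1/f]$ to the Jacobian matrix of $(f_1,\dots,f_k)$. By the Jacobian criterion, $Q\to R[1/f]$ is smooth. Smooth algebras are flat, and a smooth algebra over a reduced ring is reduced (see [BLR, §§2.2–2.4] for these three facts). Since $Q/(H_1)$ is reduced, so is $R[1/f]/(g)$. No prime factor of $g$ divides $f$, so $g$ is squarefree.

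**We have $\operatorname{pd}R/IR\le2$.** Since $H$ is free, the Lemma gives a resolution $0\to P_2\to P_1\to Q$ of $Q/I$ by finitely generated projective modules. Consider the complex

$$0\to P_2\otimes_QR\to P_1\otimes_QR\to R, \tag{1}$$

whose cokernel is $R/IR$. It is exact after inverting $f$, by flatness. It is exact after inverting $g$, because $H_1\in I$ makes the resolution split exact over $Q[1/H_1]$.

The first map of (1) is therefore injective, its source being torsion-free. A cycle in $P_1\otimes R$ has a unique preimage over the fraction field of $R$, and this preimage is defined over both $R[1/f]$ and $R[1/g]$. Since $R[1/f]\cap R[1/g]=R$ and $P_2\otimes R$ is a summand of a free module, the preimage lies in $P_2\otimes R$. Thus (1) is exact.

By the Lemma, $fg$ is free. ∎

## 4. The other theorems of [BC]

This section is independent of Section 3.

### 4.1 Tangent bundles

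A free divisor $f$ is *linear* if $D(f)$ has a basis whose coefficients are linear forms. Only for the assertion about linearity, we use Saito's result that the coefficient matrix of a basis of $D(f)$ has determinant a nonzero scalar multiple of $f$ [Sa].

**Theorem B.** *Let $f\in R$ be free, with $f\in(\partial_1f,\dots,\partial_nf)$. In $S=R[y_{ij}:1\le i\le n,\ 1\le j\le m]$, put $g_j=\sum_iy_{ij}\partial_if$. Then $fg_1\cdots g_m$ is free, and it is linear if $f$ is.*

This contains [BC, Theorems 8.1 and 8.5]. There $f$ is weighted homogeneous of degree $d\neq0$, so Euler's formula gives the hypothesis. Giving $y_{ij}$ the weight of $x_i$, the product has degree $(m+1)d$.

*Proof.* Let $J=J(f)S=(\partial_1f,\dots,\partial_nf)S$. Then $\operatorname{pd}S/J\le2$, so $f$ is free in $S$. Suppose inductively that $F=fg_1\cdots g_{j-1}$ is free.

The polynomial $g_j$ is a linear form in variables absent from $F$, and its coefficients have no common factor. Hence it is irreducible and coprime to $F$. By the Lemma, it suffices to show that $J_F(g_j)=J$.

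The fields $\partial/\partial y_{ij}$ lie in $D(F)$ and send $g_j$ to $\partial_if$, so $J\subseteq J_F(g_j)$. Conversely, $g_j\in J$, and every $\delta\in D(F)\subseteq D(f)$ preserves $J$, because

$$\delta(\partial_if)=\partial_i(\delta f)+[\delta,\partial_i]f\in J .$$

This proves freeness.

Now let $f$ be linear. Then $G=fg_1\cdots g_m$ is a form of degree $N=(m+1)n$ in $N$ variables. The coefficient degrees of the $N$ members of a homogeneous basis of $D(G)$ add up to $N$. So it suffices to show that every constant field $\delta\in D(G)$ is zero.

Such a field lowers degrees, so it kills $f$ and each $g_j$. Thus $\sum_i\delta(x_i)\partial_i$ kills $f$. It is zero, since $D(f)\subseteq\operatorname{Der}_KR$ has a linear basis. Then $\delta g_j=0$ says that $\sum_i\delta(y_{ij})\partial_i$ kills $f$, so this field is zero too. ∎

### 4.2 Binomials

Let $L$ be a product of distinct variables, let $M,N$ be coprime nonconstant monomials, and let $u,v\in K^\times$. Let $p(M)$ be the number of variables that divide $M$ but not $L$.

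**Theorem C.** *The binomial $L(uM+vN)$ is free if and only if*

1. *$p(M)\le1$ and $p(N)\le1$, or*
2. *one of $M,N$ is a single variable not dividing $L$.*

If $\deg M=\deg N$, the second condition implies the first. So this contains both directions of [BC, Theorem 6.1].

*Proof.* Put $g=uM+vN$ and

$$I_M=(M)+(M/x_i:\ x_i\mid M,\ x_i\nmid L),$$

and define $I_N$ in the same way. Applying the basis of $D(L)$ to $g$ gives $J_L(g)=I_M+I_N$.

No variable divides $g$. A repeated factor of $g$ would divide every element of $J_L(g)$, including $M$ and $N$. So $g$ is squarefree and coprime to $L$.

In case 2 we have $J_L(g)=R$, so $Lg$ is free. Otherwise $I_M$ and $I_N$ are nonzero proper monomial ideals in disjoint sets of variables. Tensoring the minimal resolutions gives

$$\operatorname{pd}R/J_L(g)=\operatorname{pd}R/I_M+\operatorname{pd}R/I_N .$$

This is at most two exactly when both ideals are principal, which is condition 1. Now apply the Lemma. ∎

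### 4.3 A smooth form times a normal crossing divisor

A form is *smooth* if its partial derivatives have no common zero other than the origin over $\overline K$. They then form a regular sequence.

**Theorem D** ([BC, Theorem 7.2]). *Let $f$ be a smooth form of degree $k>2$ in $n>2$ variables. Let $\ell_1,\dots,\ell_n$ be linearly independent linear forms, and put $g=\ell_1\cdots\ell_nf$. Then $g$ is not free, and*

$$\operatorname{depth}R/J(g)\le\min\{\max(0,n-k),\,n/2\}<n-2 .$$

The use below of squarefree monomials and of the monomials $x_i^{k-1}x_j$ comes from [BC].

*Proof.* We may assume $\ell_i=x_i$. A smooth form in more than two variables is irreducible, so no $x_i$ divides $f$. By Euler's formula,

$$I:=J_{x_1\cdots x_n}(f)=(x_1\partial_1f,\dots,x_n\partial_nf).$$

Write $x_A=\prod_{i\in A}x_i$. We claim that $x_A\notin I$ whenever $|A|\le k$. Otherwise $x_A=\sum_i\lambda_ix_i\partial_if$ with all $\lambda_i\in K$, by degree.

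Smoothness at the $i$-th coordinate point says that some monomial $x_i^{k-1}x_j$ occurs in $f$, possibly with $j=i$. This monomial is not squarefree, so comparing its coefficients gives $\lambda_j=(1-k)\lambda_i$. Thus the finite set $\{\lambda_1,\dots,\lambda_n\}$ is stable under multiplication by $1-k$. The powers of $1-k$ are distinct, so every $\lambda_i$ is zero, a contradiction.

Choose $A$ of largest size $a$ with $x_A\notin I$. By the claim, $a\ge\min(k,n)$. The proper ideal $I:x_A$ lies in an associated prime $P$ of $R/I$. It contains the regular sequence $(\partial_if)_{i\in A}$. By maximality of $A$, it also contains $(x_j)_{j\notin A}$. The Auslander–Buchsbaum formula over $R_P$ gives

$$\operatorname{pd}R/I\ \ge\ \operatorname{ht}P\ \ge\ \max(a,n-a)\ \ge\ \max\{\min(k,n),\,n/2\}\ \ge\ 3 .$$

By the Lemma, $\operatorname{pd}R/J(g)=\operatorname{pd}R/I$. Since $\operatorname{depth}R/J(g)=n-\operatorname{pd}R/J(g)$, the theorem follows. ∎

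### 4.4 Surfaces killed by an Euler field

The remaining theorem, [BC, Theorem 3.5], is already elementary. I include it for completeness, with their matrices, and because its second case needs a small correction.

As printed, that case says that $f$ is free only if $f_x\in(y,z)$. But $f=x+yz$ is killed by $y\partial_y-z\partial_z$, is free because $J(f)=R$, and has $f_x=1$.

**Theorem E.** *Let $f\in R=K[x,y,z]$ be squarefree, with $f\in J:=(f_x,f_y,f_z)$. Suppose $e\cdot\nabla f=0$, where $e=(ax,by,cz)\neq0$ and $a,b,c\in K$. Up to renaming the variables, one of the following cases holds.*

1. *$abc\ne0$. Then $f$ is free. Writing $f^{(d)}$ for its homogeneous components, we have $\nabla f=e\times w$ with*
$$w=\sum_{d\ge1}\frac1d\Big(\big(\tfrac1c-\tfrac1b\big)f^{(d)}_{yz},\ \big(\tfrac1a-\tfrac1c\big)f^{(d)}_{xz},\ \big(\tfrac1b-\tfrac1a\big)f^{(d)}_{xy}\Big).$$
2. *$a=0$ and $bc\ne0$. Then $h=f_y/(cz)=-f_z/(by)$ lies in $R$, and $f$ is free if and only if $f_x\in(y,z)$ or $J+(y,z)=R$. If $f_x=ys+zt$, then $\nabla f=e\times(h,-t/c,s/b)$.*
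3. *$a=b=0$. Then $f$ is independent of $z$ and is free.*

*Proof.* An identity $\nabla f=e\times w$ expresses $J$ as the ideal of maximal minors of a $3\times2$ matrix. Since $\operatorname{ht}J\ge2$, the Hilbert–Burch theorem [Ei, Theorem 20.15] then makes $f$ free. Also, $f$ is free whenever $J$ is generated by two elements, since they are then coprime. This settles case 3.

In case 1, each homogeneous component satisfies $e\cdot\nabla f^{(d)}=0$. So it suffices to check the formula when $f$ is homogeneous of degree $d$. Subtract $a^{-1}\partial_x(e\cdot\nabla f)=0$ from $\partial_x(xf_x+yf_y+zf_z)=d\,f_x$ to get

$$(1-b/a)\,yf_{xy}+(1-c/a)\,zf_{xz}=d\,f_x .$$

This is the first coordinate of the formula. The others follow by cyclic symmetry.

In case 2, the relation $byf_y=-czf_z$ gives $h\in R$ and $J=(f_x,yh,zh)$. If $f_x=ys+zt$, the stated cross product is immediate. If $J+(y,z)=R$, then $h\in J$, so $J=(f_x,h)$. Either way $f$ is free.

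Conversely, suppose that $f$ is free, that $f_x\notin(y,z)$, and that a maximal ideal contains $J+(y,z)$. Localize at that maximal ideal. The class of $h$ in $R/J$ is killed by $(f_x,y,z)$, which has height three. Since $\operatorname{pd}R/J\le2$, no associated prime of $R/J$ has height three, so $h\in J=(f_x,yh,zh)$. By Nakayama's lemma, $J=(f_x)$ locally. This is a proper principal ideal, contradicting $\operatorname{ht}J\ge2$. ∎

## References

Theorem numbers for [BC] refer to the arXiv version.

- **[BC]** R.-O. Buchweitz and A. Conca, *New free divisors from old*, J. Commut. Algebra 5 (2013); arXiv:1211.4327.
- **[BLR]** S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron Models*, Springer, 1990.
- **[BP]** R.-O. Buchweitz and B. Pike, *Lifting free divisors*, Proc. London Math. Soc. 112 (2016); arXiv:1310.7873.
- **[BR]** J. W. Bruce and R. M. Roberts, *Critical points of functions on analytic varieties*, Topology 27 (1988), 57–90.
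- **[Ei]** D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
- **[MN]** J. Martín-Morales and W. Ng Kwing King, *Modules of logarithmic derivations in weighted projective spaces and applications to free divisors*, arXiv:2603.26574.
- **[MS]** D. Mond and M. Schulze, *Adjoint divisors and free divisors*, J. Singul. 7 (2013); arXiv:1001.1095.
- **[Sa]** K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265–291.
- **[ST]** A. Simis and Ş. O. Tohăneanu, *Homology of homogeneous divisors*, Israel J. Math. 200 (2014); arXiv:1207.5862.
- **[Te]** H. Terao, *Arrangements of hyperplanes and their freeness I*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 293–312.
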